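# A short proof of radiation damping for the quadratic Klein–Gordon equation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Léger and Pusateri proved that, for the quadratic Klein–Gordon equation on $\mathbb R^3$ with a potential and an internal mode, the mode decays like $t^{-1/2}$, the radiation decays like $t^{-1}$ and scatters, and a weighted norm of its profile grows at least like $t^{1/2}$. We give a short proof of the whole theorem, with weaker hypotheses and sharper conclusions. We apply Shatah's normal form for the equation *without* potential and estimate the errors by the Hölder and Gagliardo–Nirenberg inequalities. No weighted norm is propagated, and no multilinear distorted Fourier analysis is used.

## 1. Introduction

### Setting

Consider real solutions of
$$\ddot u+(H+1)u=u^2,\qquad (u,\dot u)|_{t=0}=(u_0,u_1),\qquad H=-\Delta+V\ \text{ on }\mathbb R^3. \tag{1}$$
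Write $(g,h)=\int g\bar h$, $\langle t\rangle=(1+|t|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. Our assumptions on $V$ are those of [LP].

* **(H1)** $V$ is a real Schwartz function, and $0$ is neither an eigenvalue nor a resonance of $H$.
* **(H2)** $H+1$ has exactly one eigenvalue $\lambda^2$. It is simple, and $\frac12<\lambda<1$.

Let $\phi\in\mathcal S$ be a real normalized eigenfunction. Put $L=(H+1)^{1/2}$, $Pg=g-(g,\phi)\phi$ and $\theta=P(\phi^2)$.

* **(H3)** (Fermi golden rule.) $\Gamma:=\frac{\pi}{2\lambda}\big(\delta(L-2\lambda)\theta,\theta\big)>0$.

Decompose $u=a(t)\phi+v$ with $v=Pu$, and set
$$z=\frac a2+\frac{\dot a}{2i\lambda},\qquad w=\dot v+iLv,\qquad f=e^{-itL}w .$$
Then $a=z+\bar z$, $\dot a=i\lambda(z-\bar z)$, and (1) becomes
$$\dot z-i\lambda z=\frac{(u^2,\phi)}{2i\lambda},\qquad (\partial_t-iL)w=a^2\theta+P(2a\phi v+v^2). \tag{2}$$
We write $\tilde g$ for the distorted Fourier transform of $g$, recalled in Section 2.

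### Previous results

Sigal [Si] introduced the nonlinear Fermi golden rule. Soffer and Weinstein [SW] proved radiation damping for the cubic equation; see [BC, LLY] for extensions. The quadratic case is the main theorem of Léger and Pusateri [LP, Theorem 1.2]. They assume that $(\Lambda u_0,u_1)$ has size at most $\varepsilon$ in $W^{3,1}\cap\langle x\rangle^{-1}H^3\cap H^N$ with $N$ large (they take $N=10^6$). They prove global existence and, for small $\beta>0$ and some $\beta'>0$,
$$\begin{gathered}|z(t)|\approx \varepsilon(1+\varepsilon^2t)^{-1/2},\qquad \|w\|_{H^N}+\|f_\infty\|_{H^N}\lesssim\varepsilon^{1-\beta},\qquad \|f(t)-f_\infty\|_{H^N}\lesssim\varepsilon^{1-\beta}\langle t\rangle^{-\beta'},\\ \|w(t)\|_{L^\infty}\approx t^{-1}\quad\text{and}\quad\|\nabla_\xi\tilde f(t)\|_{L^2}\gtrsim t^{1/2}\qquad\text{for } t\gtrsim\varepsilon^{-2}.\end{gathered}\tag{3}$$

Two conventions are implicit in their statement. The first estimate is written there for $|a|$ and refers to the envelope $|a|+|\dot a|\approx|z|$, since $a$ oscillates. The lower bounds are proved for $|z(0)|\approx\varepsilon$ [LP, §3.2]. Some such condition is necessary, as the zero solution shows.

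To my knowledge, [LP] contains the only proof of (3). It splits the profile into a good and a bad part and propagates a weighted norm of the good part. This requires a detailed analysis of the distribution $\int\overline{\psi(x,\xi)}\psi(x,\eta)\psi(x,\zeta)\,dx$ formed from the generalized eigenfunctions of $H$, together with bilinear estimates from [GHW, PS].

### The result

**Theorem.** *Assume (H1)–(H3). Let $N\ge16$ be an integer and $\kappa=\frac1{16(N+1)}$. There is $\bar\varepsilon>0$ such that, if $0<\varepsilon\le\bar\varepsilon$ and*
$$\|\Lambda u_0\|_{L^1\cap H^N}+\|u_1\|_{L^1\cap H^N}\le\varepsilon,$$
*then (1) has a unique solution with $(u,\dot u)\in C(\mathbb R;H^{N+1}\times H^N)$. Put*
$$\gamma=\Gamma/\lambda,\qquad\rho_0=\max(|z(0)|^2,\varepsilon^3),\qquad \rho(t)=\frac{\rho_0}{1+\gamma\rho_0t}.$$

*(a) There is $f_\infty\in H^N$ such that, for all $t\ge0$,*
$$|z(t)|^2\le(1+C\varepsilon^{1/50})\rho(t),\qquad \|v(t)\|_{L^\infty}+\|w(t)\|_{L^\infty}\lesssim\rho(t)+\varepsilon\langle t\rangle^{-9/8},$$
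$$\|w(t)\|_{H^N}+\|f_\infty\|_{H^N}\lesssim\varepsilon,\qquad\|f(t)-f_\infty\|_{H^N}\lesssim\varepsilon(1+\varepsilon^2t)^{-\kappa}.$$

*(b) If $|z(0)|\ge\varepsilon^{3/2}$, then $|z(t)|^2\ge(1-C\varepsilon^{1/50})\rho(t)$ for all $t\ge0$. Moreover, for $t\ge\varepsilon^{1/2}/\rho_0$,*
$$\|v(t)\|_{L^\infty}\approx\|w(t)\|_{L^\infty}\approx\rho(t),\qquad\|\nabla_\xi\tilde f(t)\|_{L^2}\gtrsim t^{3/2}\rho(t).$$

*All constants depend only on $V$ and $N$. The last norm is $+\infty$ if $\tilde f(t)\notin H^1$.*

This contains (3). If $|z(0)|\approx\varepsilon$, then (b) applies and $\rho(t)\approx\varepsilon^2(1+\varepsilon^2t)^{-1}$, which is $\approx t^{-1}$ for $t\gtrsim\varepsilon^{-2}$. Also $\varepsilon(1+\varepsilon^2t)^{-\kappa}\le\varepsilon^{1-\beta}\langle t\rangle^{-\beta/2}$ for $0<\beta\le2\kappa$.

### What is new

The main contribution is the proof. The statement also improves on (3):

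* The data need no spatial weight, and $N=16$ suffices.
* There is no loss $\varepsilon^{-\beta}$ in the $H^N$ bound.
* The lower bounds hold down to $|z(0)|=\varepsilon^{3/2}$.

We do not reprove the auxiliary weighted upper bounds of [LP] or the finer asymptotics in [LP, LP2], which are not part of that theorem.

The proof rests on two observations.

First, the normal form need not be adapted to $V$. If we remove $v^2$ from (2) by the flat normal form, every error is either cubic or contains a localized factor. Ignoring derivatives, all errors are bounded in $L^1$ by $\|v\|_{L^4}(\|v\|_{L^4}+|a|)$. Since
$$\|v\|_{L^4}^2\le\|v\|_{L^2}\|v\|_{L^\infty}\lesssim\varepsilon\|v\|_{L^\infty},$$
they are smaller than the source $a^2\theta$ by a power of $\varepsilon$, provided $\|v\|_{L^\infty}\lesssim|z|^2$.

Second, this relative smallness is enough. We never show that the errors decay faster than the source. Smallness alone gives one formula, (17) below, from which the decay of $w$, the damping law and both lower bounds for the radiation follow.

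The normal form is due to Shatah [Sh]; see also [OTT]. Combining a high Sobolev norm with a decaying $L^p$ norm is classical [KP], and the damping mechanism is that of [Si, SW]. Flat normal forms are also used in the presence of a potential in [LPPSS], through a flat–sharp decomposition of the radiation around a two-dimensional vortex. We need no such decomposition.

## 2. Linear tools

For $1<p<\infty$, $W^{s,p}$ is the Bessel potential space. For integer $s$ and $p=1,\infty$, it is the usual Sobolev space. Put
$$X=W^{1,8},\qquad Y=W^{4,8/7}.$$
Sobolev embedding gives $Y\subset H^{17/8}\subset X\subset L^r$ for $8\le r\le\infty$, and $W^{6,1}\subset W^{5,8/7}$.

Besides textbook facts, we quote three results.

**Wave operators** (Yajima [Y]). Let $\mathcal W$ be either wave operator for the pair $(H,-\Delta)$. It is unitary from $L^2$ onto $PL^2$, and $m(L)P=\mathcal W\,m(\Lambda)\mathcal W^*$ for Borel functions $m$. Under (H1), $\mathcal W$ and $\mathcal W^*$ are bounded on $W^{j,p}$ for all integers $j\ge0$ and all $1\le p\le\infty$. By interpolation they are bounded on $W^{s,p}$ for $s\ge0$, $1<p<\infty$. The distorted Fourier transform is $\tilde g=\widehat{\mathcal W^*g}$.

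**Free dispersion** ([Br, GV]). For $2\le p<\infty$, $0\le\vartheta\le1$ and $t\ne0$,
$$\|e^{it\Lambda}g\|_{L^p}\lesssim|t|^{-(2+\vartheta)(\frac12-\frac1p)}\|g\|_{W^{(4+\vartheta)(\frac12-\frac1p),\,p'}}.$$
We use only $p=8$ and $\vartheta=0,1$, which give
$$\|e^{it\Lambda}g\|_{L^8}\lesssim k(t)\|g\|_{W^{15/8,8/7}},\qquad k(t)=\min(|t|^{-3/4},|t|^{-9/8})\in L^1(\mathbb R). \tag{4}$$

**Gagliardo–Nirenberg** ([Ni]). For integers $0\le j<n$ and $1\le q\le\infty$,
$$\|g\|_{W^{j,r}}\lesssim\|g\|_{L^q}^{1-j/n}\|g\|_{H^n}^{j/n},\qquad\frac1r=\Big(1-\frac jn\Big)\frac1q+\frac j{2n}. \tag{5}$$

By Yajima's theorem, $LP:W^{j+1,p}\to W^{j,p}$ and $L^{-1}P:W^{j,p}\to W^{j+1,p}$ are bounded for $1<p<\infty$, and $e^{itL}P$ is uniformly bounded on $H^s$ for $s\ge0$. Also $L^{-1}P$ is bounded on $L^\infty$, because $\Lambda^{-1}$ has an integrable kernel. Since $\dot v=\operatorname{Re}w$ and $v=L^{-1}\operatorname{Im}w$,
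$$\|v\|_{H^{N+1}}+\|\dot v\|_{H^N}\lesssim\|w\|_{H^N},\qquad\|v\|_X+\|\dot v\|_X\lesssim\|w\|_X,\qquad\|v\|_{L^\infty}\lesssim\|w\|_{L^\infty}. \tag{6}$$

**Lemma 1.** *For all $t\in\mathbb R$ and all intervals $I$,*
$$\|e^{itL}Pg\|_X\lesssim\|g\|_{H^3},\qquad\|e^{itL}Pg\|_X\lesssim\langle t\rangle^{-9/8}\|g\|_Y, \tag{7}$$
$$\Big\|\int_Ie^{-isL}PF(s)\,ds\Big\|_{H^N}\lesssim\|F\|_{L^2(I;\,W^{N+15/16,8/7})}. \tag{8}$$

*Proof.* By Yajima's theorem we may replace $e^{itL}P$ by $e^{it\Lambda}$. The embeddings $Y\subset H^{17/8}\subset X$ give the first bound in (7), and the second for $|t|\le1$. For $|t|\ge1$ use (4).

In (8) we may take $N=0$, since $\Lambda^N$ commutes with the free flow. The square of the left side is then
$$\iint\big(e^{i(s'-s)\Lambda}\Lambda^{-\frac{15}{16}}F(s),\Lambda^{\frac{15}{16}}F(s')\big)\,ds\,ds'\lesssim\iint k(s'-s)\,\|F(s)\|\,\|F(s')\|\,ds\,ds',$$
with norms in $W^{15/16,8/7}$. Young's inequality finishes the proof. ∎

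### The golden rule

For $g,h\in PL^2$, Plancherel's theorem and polar coordinates give
$$(e^{isL}g,h)=\int_{\mathbb R}e^{is\omega}n_{g,h}(\omega)\,d\omega,\qquad n_{g,h}(\omega)=r\omega\int_{S^2}\tilde g(r\vartheta)\overline{\tilde h(r\vartheta)}\,d\vartheta, \tag{9}$$
where $r=\sqrt{\omega^2-1}$ for $\omega>1$, and $n_{g,h}(\omega)=0$ for $\omega\le1$.

The function $\tilde\theta$ is continuous because $\mathcal W^*\theta\in L^1$, and (H3) reads $\Gamma=\frac\pi{2\lambda}n_{\theta,\theta}(2\lambda)>0$. If $h\in PL^2\cap L^{8/7}$ and $\tilde h$ is continuous, then (7) allows Fourier inversion:
$$\int_{\mathbb R}(e^{isL}\theta,h)\,e^{-i\omega s}\,ds=2\pi\,n_{\theta,h}(\omega). \tag{10}$$
For $\omega\in\mathbb R$ define
$$U_\omega=\int_0^\infty e^{-i\omega s}L^{-1}\sin(sL)\theta\,ds .$$
The integral converges in $X$ by (7), and $U_0$ is real.

**Lemma 2.** *We have $\operatorname{Im}(U_{2\lambda},\theta)=-\Gamma/2$. For $h\in\mathcal S$ we have $\big(U_\omega,(H+1-\omega^2)h\big)=(\theta,h)$.*

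*Proof.* By parity and (10),
$$\operatorname{Im}(U_{2\lambda},\theta)=\frac i2\int_{\mathbb R}(e^{isL}\theta,L^{-1}\theta)\sin(2\lambda s)\,ds=-\frac\pi2\,\frac{n_{\theta,\theta}(2\lambda)}{2\lambda}=-\frac\Gamma2 .$$
Next let $y(s)=(L^{-1}\sin(sL)\theta,h)$. Then $y(0)=0$ and $y'(0)=(\theta,h)$, and $y,y'\to0$ as $s\to\infty$ by (7). The second pairing equals $-\int_0^\infty(y''+\omega^2y)e^{-i\omega s}ds=y'(0)$. ∎

## 3. The flat normal form

For $\xi,\eta\in\mathbb R^3$ put $\ell=1-2\xi\cdot\eta$ and
$$D=4\langle\xi\rangle^2\langle\eta\rangle^2-\ell^2=3+4(|\xi|^2+|\eta|^2+\xi\cdot\eta)+4|\xi\times\eta|^2.$$
Define
$$m_0=\ell/D,\qquad m_1=2/D,\qquad m_2=2m_0-2\langle\xi\rangle^2m_1,$$
$$B_j(g,h)(x)=(2\pi)^{-3}\iint e^{ix\cdot(\xi+\eta)}m_j(\xi,\eta)\hat g(\xi)\hat h(\eta)\,d\xi\,d\eta .$$
The Fourier transform is unitary, so the symbol $1$ would give the product $gh$.

**Lemma 3.** *If $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q\le1$, then*
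$$\|B_j(g,h)\|_{W^{6,r}}\lesssim\|g\|_{W^{8,p}}\|h\|_{W^{8,q}}.$$

*Proof.* With $S=1+|\xi|+|\eta|$ we have $D\gtrsim S^2+|\xi\times\eta|^2$. Hence $|\nabla D|\lesssim S+S|\xi\times\eta|\lesssim D$. Higher derivatives of $D$ are polynomials of degree at most two, so they are also $O(D)$. Thus every derivative of $1/D$ is $O(1/D)$. Each $Dm_j$ is a polynomial of degree at most two, so $m_j$ and all its derivatives are bounded.

It follows that $\langle\xi\rangle^{-2}\langle\eta\rangle^{-2}m_j\in H^4(\mathbb R^6)$. By Cauchy–Schwarz, its inverse Fourier transform is integrable. So, for some $\mathcal K_j\in L^1(\mathbb R^6)$,
$$B_j(g,h)(x)=\iint\mathcal K_j(y,y')\,(\Lambda^2g)(x-y)\,(\Lambda^2h)(x-y')\,dy\,dy'.$$
Apply the Leibniz rule and the inequalities of Minkowski and Hölder. ∎

Now let $(u,\dot u)\in C([0,T];H^{N+1}\times H^N)$ solve (1). We move the potential to the right side:
$$\ddot v+\Lambda^2v=G,\qquad G:=P(u^2)-Vv .$$
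Define
$$Q_0=B_0(v,v)+B_1(\dot v,\dot v),\qquad Q_1=B_2(v,\dot v),\qquad Q=P(Q_1+iLQ_0).$$

**Lemma 4.** *We have*
$$(\partial_t-iL)(w-Q)=a^2\theta+R,\qquad R:=P\big(2a\phi v-VQ_0-B_2(v,G)-2iLB_1(G,\dot v)\big). \tag{11}$$
*If $\|u\|_{H^8}\lesssim1$, then with $\mu=\|v\|_{W^{8,4}}+\|\dot v\|_{W^{8,4}}$,*
$$\|Q\|_{H^3}+\|R\|_Y\lesssim\mu(\mu+|a|),\qquad\|Q\|_Y\lesssim\|w\|_{H^N}^2. \tag{12}$$

*Proof.* Substituting $\ddot v=G-\Lambda^2v$ gives
$$\dot Q_0=Q_1+2B_1(G,\dot v),\qquad\dot Q_1=B_2(\dot v,\dot v)-B_2(v,\Lambda^2v)+B_2(v,G).$$
In $\dot Q_1+\Lambda^2Q_0$, symmetrize the symbols acting on $(\dot v,\dot v)$ and on $(v,v)$. Since $\langle\xi+\eta\rangle^2=\langle\xi\rangle^2+\langle\eta\rangle^2-\ell$, they become, respectively,
$$2m_0-\ell m_1=0\qquad\text{and}\qquad2\langle\xi\rangle^2\langle\eta\rangle^2m_1-\ell m_0=1.$$
Thus $\dot Q_1+\Lambda^2Q_0=v^2+B_2(v,G)$. Now (11) follows from (2) and the identity
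$$(\partial_t-iL)Q=P\big(\dot Q_1+\Lambda^2Q_0+VQ_0+iL(\dot Q_0-Q_1)\big).$$

For the estimates, note that $P$ is bounded on every $W^{j,p}$. By Hölder's inequality,
$$\|G\|_{W^{8,4/3}}\lesssim\|u\|_{H^8}\|u\|_{W^{8,4}}+\|V\|_{H^8}\|v\|_{W^{8,4}}\lesssim\mu+|a|.$$
Lemma 3, with exponents $(4,4)$ and then with the pair $4,\frac43$, gives
$$\|Q_0\|_{H^6}+\|Q_1\|_{H^6}\lesssim\mu^2,\qquad\|B_2(v,G)\|_{W^{6,1}}+\|B_1(G,\dot v)\|_{W^{6,1}}\lesssim\mu(\mu+|a|).$$
Also $\|VQ_0\|_{W^{6,1}}\lesssim\mu^2$ and $\|a\phi v\|_{W^{6,1}}\lesssim|a|\mu$. Both $P$ and $LP$ map $W^{6,1}\subset W^{5,8/7}$ into $Y$. This proves the first bound in (12). The second follows from Lemma 3 with exponents $(2,2)$ and (6). ∎

## 4. The bootstrap

### Weights

Put
$$\delta=\varepsilon^{1/50},\qquad\sigma(t)=\rho(t)+\varepsilon\langle t\rangle^{-9/8},\qquad\sigma_*(t)=\delta\rho(t)+\varepsilon\langle t\rangle^{-9/8}.$$
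Here $\sigma$ will bound the radiation and $\sigma_*$ the errors. Both are decreasing, and $\delta\sigma\le\sigma_*\le\sigma$.

We have $\varepsilon^3\le\rho_0\le\varepsilon^2$ and $\rho\approx\min(\rho_0,\langle t\rangle^{-1})$. Recall that $\int\langle t-s\rangle^{-b}\langle s\rangle^{-c}ds\lesssim\langle t\rangle^{-c}$ when $b>1$ and $0\le c\le b$. Using $c=0,1,\frac98$ we get
$$\int_0^\infty\langle t-s\rangle^{-17/16}\rho(s)\,ds\lesssim\rho(t),\qquad\int_0^\infty\langle t-s\rangle^{-9/8}\sigma(s)\,ds\lesssim\sigma(t). \tag{13}$$
We also need
$$\rho\langle t\rangle^{-1/8}\lesssim\sigma_*,\qquad\sigma^2\lesssim\varepsilon^{1/2}\rho^{1/2}\big(\rho+\langle t\rangle^{-9/8}\big). \tag{14}$$
For the first bound, use $\langle t\rangle^{-1/8}\le\delta$ when $t\ge1/\varepsilon$, and $\rho\le\varepsilon^2\lesssim\varepsilon\langle t\rangle^{-1}$ otherwise. For the second, use $\varepsilon^{3/2}\langle t\rangle^{-1/2}\lesssim\rho^{1/2}\le\varepsilon$.

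### The bootstrap assumption

Since $H^N$ is an algebra, (1) has a unique local solution with $(u,\dot u)$ continuous in $H^{N+1}\times H^N$. It continues as long as this norm is bounded. By time reversal it suffices to treat $t\ge0$.

By (5) with $(j,n,q)=(4,16,1)$ we have $L^1\cap H^{16}\subset Y$. Since $w(0)=Pu_1+iLPu_0$,
$$\|w(0)\|_X+\|w(0)\|_Y+\|w(0)\|_{H^N}\lesssim\varepsilon .$$

Let $K\ge1$ be a large constant, chosen at the end of this section, and let $\varepsilon$ be so small that $K^2\varepsilon^\kappa\le1$. In particular $K^2\varepsilon^{1/2}\le\varepsilon^{1/3}$. Assume that on $[0,T]$
$$|z|^2\le2\rho,\qquad\|w\|_X\le K\sigma,\qquad\|w\|_{H^N}\le K\varepsilon. \tag{B}$$
**All implicit constants below are independent of $K$, $T$ and $\varepsilon$.**

By (6) and (5) with $(j,n,q)=(8,16,\infty)$, we have $\mu^2\lesssim K^2\varepsilon\sigma$. Also $|a|\lesssim\sigma^{1/2}$ and $\|u\|_{H^8}\lesssim K\varepsilon\le1$. Lemma 4 therefore gives
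$$\|Q\|_{H^3}+\|R\|_Y\lesssim K^2\varepsilon^{1/2}\sigma\le\delta\sigma,\qquad\|Q(0)\|_Y\lesssim\varepsilon^2. \tag{15}$$
From (B), (14) and (2) we also get
$$\|v\|_{L^\infty}^2\lesssim\varepsilon^{1/3}\rho^{1/2}\big(\rho+\langle t\rangle^{-9/8}\big),\qquad|\dot z-i\lambda z|\lesssim a^2+\|v\|_{L^\infty}^2\lesssim\varepsilon^{1/3}\rho^{1/2}. \tag{16}$$

### Step 1. A formula for the radiation

**Proposition 5.** *Let $b_t(s)=2|z(t)|^2+2\operatorname{Re}\big(z(t)^2e^{-2i\lambda s}\big)$. Under (B), for $0\le t\le\tau\le T$,*
$$\Big\|e^{itL}f(\tau)-\int_{t-\tau}^\infty b_t(s)\,e^{isL}\theta\,ds\Big\|_X\lesssim\sigma_*(t). \tag{17}$$

*Proof.* Integrating (11) over $[0,\tau]$ gives
$$e^{itL}f(\tau)=e^{itL}\big(w(0)-Q(0)\big)+e^{i(t-\tau)L}Q(\tau)+\int_0^\tau e^{i(t-s)L}R(s)\,ds+\int_0^\tau a(s)^2e^{i(t-s)L}\theta\,ds .$$
By (7), (13) and (15), the first three terms are bounded in $X$ by constant multiples of $\varepsilon\langle t\rangle^{-9/8}$, $\delta\sigma(\tau)$ and $\delta\sigma(t)$. Each of these is at most $\sigma_*(t)$.

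In the last term we freeze the amplitude. With $A(s)=e^{-i\lambda s}z(s)$,
$$a(s)^2=2|A(s)|^2+2\operatorname{Re}\big(A(s)^2e^{2i\lambda s}\big).$$
Replacing $A(s)$ by $A(t)$ turns this into $b_t(t-s)$. The functions $A^2$ and $|A|^2$ are $O(\rho)$, and their derivatives are $O(\varepsilon^{1/3}\rho)$ by (16). Since $\rho$ is monotone,
$$|a(s)^2-b_t(t-s)|\lesssim\big(\rho(s)+\rho(t)\big)\min\big(1,\varepsilon^{1/3}|t-s|\big)\le\delta\,\big(\rho(s)+\rho(t)\big)|t-s|^{1/16}.$$
By (7) and (13), this replacement costs $O(\delta\rho(t))$ in $X$.

We are left with $\int_{t-\tau}^tb_t(s)e^{isL}\theta\,ds$. Extending the integral to $+\infty$ costs $O(\rho(t)\langle t\rangle^{-1/8})$, which is $O(\sigma_*(t))$ by (14). ∎

Take $\tau=t$, so that $e^{itL}f(\tau)=w(t)$. By (7) the integral in (17) is $O(\rho(t))$ in $X$. Hence
$$\|w(t)\|_X\lesssim\sigma(t). \tag{18}$$
Taking the imaginary part in (17) and applying $L^{-1}P$ gives
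$$v=2|z|^2U_0+2\operatorname{Re}(z^2U_{2\lambda})+O_X(\sigma_*). \tag{19}$$

### Step 2. Damping of the mode

Consider the energy of the mode,
$$E=\tfrac12(\dot a^2+\lambda^2a^2)-\tfrac13a^3\!\int\phi^3=2\lambda^2|z|^2+O(\rho^{3/2}).$$
Since $\ddot a+\lambda^2a=(u^2,\phi)$ and $(v,\phi^2)=(v,\theta)$,
$$\dot E=2a\dot a\,(v,\theta)+\dot a\,(v^2,\phi).$$
Put $c_0=(U_0,\theta)\in\mathbb R$ and $c=(U_{2\lambda},\theta)$. Insert (19) and $2a\dot a=2i\lambda(z^2-\bar z^2)$. By (16),
$$\dot E=2i\lambda(z^2-\bar z^2)\big(2c_0|z|^2+cz^2+\bar c\bar z^2\big)+O(\mathcal E),\qquad\mathcal E:=\delta\rho\,\big(\rho+\langle t\rangle^{-9/8}\big).$$

By Lemma 2, the coefficient of $|z|^4$ is $2i\lambda(\bar c-c)=4\lambda\operatorname{Im}c=-2\lambda\Gamma$. The remaining terms form the derivative of
$$\Pi=\operatorname{Re}(cz^4)+4c_0|z|^2\operatorname{Re}(z^2)$$
along the flow $\dot z=i\lambda z$. By (16) they equal $\dot\Pi+O(\varepsilon^{1/3}\rho^2)$. Therefore $J=(E-\Pi)/(2\lambda^2)$ satisfies
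$$J=|z|^2+O(\varepsilon\rho),\qquad\dot J=-\gamma|z|^4+O(\mathcal E)=-\gamma J^2+O(\mathcal E).$$
Since $\dot\rho=-\gamma\rho^2$, the ratio $y=J/\rho=|z|^2/\rho+O(\varepsilon)$ satisfies
$$\big|\dot y-\gamma\rho\,y(1-y)\big|\le C_1\delta\big(\rho+\langle t\rangle^{-9/8}\big)$$
for some constant $C_1$.

Let $M=2C_1/\gamma$. Then
$$\dot y\le C_1\delta\langle t\rangle^{-9/8}\ \text{ where }y\ge1+M\delta,\qquad\dot y\ge-C_1\delta\langle t\rangle^{-9/8}\ \text{ where }\tfrac12\le y\le1-M\delta .$$
We have $y(0)\le1+O(\varepsilon)$, and $\langle t\rangle^{-9/8}$ is integrable. Integrating over any maximal interval on which $y>1+M\delta$ gives $y\le1+O(\delta)$.

If $|z(0)|\ge\varepsilon^{3/2}$, then $y(0)=1+O(\varepsilon)$. The same argument gives $y\ge1-O(\delta)$ as long as $y\ge\frac12$, hence on all of $[0,T]$ by continuity. We conclude that
$$|z|^2\le(1+C\delta)\rho,\qquad\text{and}\qquad|z|^2\ge(1-C\delta)\rho\ \text{ if }|z(0)|\ge\varepsilon^{3/2}. \tag{20}$$

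### Step 3. The Sobolev norm

We estimate $\dot f=e^{-itL}P(a^2\phi^2+2a\phi v+v^2)$ directly. Since $v$ has one more derivative than $w$, interpolation gives a little extra decay.

Let $\nu=1/(N+1)=16\kappa$. Apply (5) with $n=N+1$ and $q=2N+4$. The resulting exponents $r_j$ satisfy $1/r_j+1/r_{N-j}=1/2$. So the Leibniz rule gives
$$\|v^2\|_{H^N}\lesssim\sum_{j=0}^N\|v\|_{W^{j,r_j}}\|v\|_{W^{N-j,r_{N-j}}}\lesssim\|v\|_{L^q}^{1+\nu}\|v\|_{H^{N+1}}^{1-\nu}\lesssim K^2\varepsilon^{1-\nu}\sigma^{1+\nu}.$$
Next, $(1-\kappa)(N+1)=N+\frac{15}{16}$, so interpolation gives
$$\|\phi v\|_{W^{N+15/16,8/7}}\lesssim\|\phi v\|_{L^{8/7}}^\kappa\|\phi v\|_{W^{N+1,8/7}}^{1-\kappa}\lesssim K\varepsilon^{1-\kappa}\sigma^\kappa .$$

Put $\bar\rho(t)=\varepsilon^2/(1+\varepsilon^2t)$. Then $\rho\lesssim\bar\rho$ and $\sigma\lesssim\bar\rho+\varepsilon\langle t\rangle^{-1}\lesssim1/t$. It follows that
$$\int_t^\infty\rho^2\lesssim\bar\rho(t),\qquad\int_t^\infty\rho\,\sigma^{2\kappa}\lesssim\varepsilon^{4\kappa}\int_{\varepsilon^2t}^\infty\frac{s^{-2\kappa}}{1+s}\,ds\lesssim\bar\rho(t)^{2\kappa},$$
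$$\int_t^\infty\sigma^{1+\nu}\lesssim\bar\rho(t)^\nu+\varepsilon^{1+\nu}\langle t\rangle^{-\nu}\lesssim\bar\rho(t)^\nu .$$
Use (8) for $a^2\phi^2+2a\phi v$, and Minkowski's inequality for $v^2$. For $0\le t\le t'\le T$ we obtain
$$\|f(t')-f(t)\|_{H^N}\lesssim\bar\rho(t)^{1/2}+K\varepsilon^{1-\kappa}\bar\rho(t)^\kappa+K^2\varepsilon^{1-\nu}\bar\rho(t)^\nu\lesssim\varepsilon(1+\varepsilon^2t)^{-\kappa}. \tag{21}$$
The last step uses $K^2\varepsilon^\kappa\le1$. Taking $t=0$ gives $\|w\|_{H^N}\lesssim\varepsilon$ on $[0,T]$.

### Closing the bootstrap

The constants in (18), (20) and (21) do not depend on $K$. Choose $K$ large and then $\bar\varepsilon$ small. Then (B) holds with strict inequalities at $t=0$. Whenever it holds on $[0,T]$, it holds there with strict inequalities. By continuity and the continuation criterion, the solution is global and (B) holds for all $t\ge0$.

By (21), $f(t)$ converges in $H^N$ at the stated rate. Together with (6), (18) and (20), this proves part (a) and the first assertion of part (b).

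## 5. The lower bounds for the radiation

Assume $|z(0)|\ge\varepsilon^{3/2}$, so that $|z|^2\approx\rho$. Put $t_*=\varepsilon^{1/2}/\rho_0$. For $t\ge t_*/4$ we have $t\rho(t)\gtrsim\varepsilon^{1/2}$, hence $\varepsilon/t\lesssim\varepsilon^{1/2}\rho(t)$. Thus
$$\sigma_*(t)\lesssim\delta\rho(t),\qquad\sigma(t)\lesssim\rho(t)\qquad(t\ge t_*/4). \tag{22}$$

### The $L^\infty$ norm

By (H3), $\theta\ne0$. By (H2), $\theta\in PL^2$ is not an eigenfunction of $H$. So $\theta$ and $(H+1)\theta$ are linearly independent, and there is a real $h\in\mathcal S$ with
$$(\theta,h)=1,\qquad\big((H+1)\theta,h\big)=0 .$$
Let $\chi=(H+1)(H+1-4\lambda^2)h\in\mathcal S$. Lemma 2 gives $(U_{2\lambda},\chi)=0$ and $(U_0,\chi)=-4\lambda^2$. For $t\ge t_*$, (19) and (22) then yield
$$(v,\chi)=-8\lambda^2|z|^2+O(\delta\rho).$$
For small $\varepsilon$, combining this with (6), (18) and (22) gives
$$\rho\lesssim\|v\|_{L^\infty}\lesssim\|w\|_{L^\infty}\lesssim\rho .$$

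### The weighted norm

By (H3), the continuous function $\tilde\theta$ does not vanish identically on the sphere $\langle\xi\rangle=2\lambda$. So we can fix $\psi\in PL^2$ with
$$\tilde\psi\in C_c^\infty(\mathbb R^3\setminus\{0\}),\qquad n_{\theta,\psi}(2\lambda)\ne0 .$$
Since $\psi$ is the image of a Schwartz function under $\mathcal W$, it belongs to $L^{8/7}$.

Fix $\tau\ge t_*$ and let $g=f(\tau)$. We may assume $\tilde g\in H^1$. For $\tau/4\le t\le\tau/2$ we have $t-\tau\le-t$. Extending the integral in (17) to all of $\mathbb R$ therefore costs $O(\rho(t)\langle t\rangle^{-1/8})$, which is $O(\sigma_*(t))$. Pair with $\psi$ and use (10) and (22). Since $n_{\theta,\psi}$ vanishes at $0$ and at $-2\lambda$,
$$(e^{itL}g,\psi)=2\pi\,n_{\theta,\psi}(2\lambda)\,z(t)^2+O(\delta\rho(t)).$$
Hence $|(e^{itL}g,\psi)|\gtrsim\rho(\tau)$ for all $t\in[\tau/4,\tau/2]$. By (9) and Plancherel's theorem in $t$,
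$$\tau^{3/2}\rho(\tau)\lesssim\big\|t\,(e^{itL}g,\psi)\big\|_{L^2_t(\mathbb R)}=\sqrt{2\pi}\,\|n_{g,\psi}'\|_{L^2(\mathbb R)}.$$

Finally, differentiate the formula for $n_{g,\psi}$ in (9). Because $\tilde\psi$ is smooth and compactly supported away from the origin, Cauchy–Schwarz and Hardy's inequality give
$$\|n_{g,\psi}'\|_{L^2}\lesssim\|\nabla_\xi\tilde g\|_{L^2}+\big\||\xi|^{-1}\tilde g\big\|_{L^2}\lesssim\|\nabla_\xi\tilde g\|_{L^2}.$$
Thus $\|\nabla_\xi\tilde f(\tau)\|_{L^2}\gtrsim\tau^{3/2}\rho(\tau)$. This completes the proof of the theorem. ∎
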